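\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title[Travel time differences: a short proof]{A short proof that travel time
difference functions determine a compact Riemannian manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of de Hoop and Saksala
that a compact Riemannian manifold is determined up to isometry by the travel
time differences observed on its boundary. The proof does not use their
visibility condition, which Ivanov has shown to be unnecessary.

The new step is the recovery of the metric. Differentiating the data once
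gives an affine map between two unit spheres, and central symmetry forces this
map to be a linear isometry.
\end{abstract}

\maketitle

\section{Introduction}

Think of a Riemannian manifold $(M,g)$ as a body, such as the Earth, in which
the distance $d(p,q)$ is the time a wave needs to get from $p$ to $q$. A source
that goes off at an interior point $p$ at time $s$ is first noticed at a
surface point $z$ at time $s+d(p,z)$. The observer knows neither $p$ nor $s$.
Comparing the arrivals at two receivers eliminates $s$, and the inverse problem
is to find $(M,g)$ from these comparisons.

\medskip
The precise setting is the following. Let $(M,g)$ be a smooth, compact,
connected $n$--dimensional Riemannian manifold with non-empty smooth boundary
$\p M$ and interior $M^{int}$. The distance $d(p,q)$ is the infimum of the
lengths of curves in $M$ from $p$ to $q$. The \textit{travel time difference
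function} of $p\in M$ is
\[
D_p:\p M\times\p M\to\R,\qquad D_p(z,w)=d(p,z)-d(p,w).
\]
The \textit{travel time difference data} consist of the smooth manifold $\p M$
and the unlabeled set $\{D_p:p\in M^{int}\}$.

\begin{definition}\label{de:agree}
Two such manifolds $(M_1,g_1)$ and $(M_2,g_2)$ have the same travel time
difference data via a diffeomorphism $\phi:\p M_1\to\p M_2$ if
\[
\{D_p(\phi^{-1}(\cdot),\phi^{-1}(\cdot)):p\in M_1^{int}\}
=\{D_q:q\in M_2^{int}\}.
\]
\end{definition}

\begin{theorem}\label{th:main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be compact, connected $n$--dimensional
Riemannian manifolds with non-empty smooth boundaries. If they have the same
travel time difference data via $\phi$, then $\phi$ extends to a Riemannian
isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$.
\end{theorem}

De Hoop and Saksala \cite{HS} proved this when $M_1$ satisfies a
\textit{visibility condition}: from each boundary point a minimizing geodesic
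runs through the interior and exits transversally before reaching a cut point.
Their theorem is thus contained in Theorem \ref{th:main}. The condition fails,
for example, on a spherical cap larger than a hemisphere. Their proof recovers
the Taylor series of the metric at the boundary, transfers the data to a closed
manifold, shows that the two metrics have the same unparametrized geodesics,
and applies the first integrals of Matveev and Topalov.

Ivanov treated nowhere concave boundaries in \cite{Iv1} and removed all
conditions on the boundary in \cite{Iv2}. The statement of Theorem
\ref{th:main} is therefore due to him, and our contribution is the proof. The
paper \cite{Iv2} also covers non-compact manifolds and sources confined to an
open set, which we do not consider. It contains the simplest earlier proof that
we know of, and this proof has four stages:
\begin{enumerate}
\item The map $p\mapsto D_p$ is locally bi-Lipschitz. This is imported from
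\cite[Proposition 7.1]{Iv1}; the methods of that paper are Toponogov comparison
and a quantitative extension property of minimizing geodesics.
\item Certain minimizing geodesics are characterized by the data, so $\Psi$
maps them to geodesics.
\item By Rademacher's theorem $\Psi$ is differentiable almost everywhere.
Differentiation along pairs of those geodesics shows that its differential is
a homothety, and then an isometry.
\item The Myers--Steenrod theorem makes $\Psi$ smooth.
\end{enumerate}
We need no Lipschitz bound for the inverse of $p\mapsto D_p$, no correspondence
of geodesics, and neither of the theorems in (3) and (4). Our tools are three
textbook facts, stated in Section \ref{Se:outline}, the inverse function
theorem, and linear algebra. No result on inverse problems is used.

\subsection*{Background}

\subsubsection*{Related geometric inverse problems}
If the emission times are known, the data are the functions
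$d(p,\cdot)|_{\p M}$. These determine $(M,g)$ by the work of Kurylev \cite{Ku};
see also the book of Katchalov, Kurylev and Lassas \cite{KKL}. There the metric
at $p$ is read off from the differentials of distance functions, which fill an
open piece of the unit cosphere. Kurylev, Lassas and Uhlmann \cite{KLU} recover
a Lorentzian conformal class in a similar way from an open piece of the light
cone. Our argument is modeled on this idea.

Distance difference functions were introduced by Lassas and Saksala \cite{LS},
for closed manifolds and receivers filling an open set. The embedding
$p\mapsto D_p$ and the use of distance differences as coordinates come from
their paper, and were adapted to boundary receivers in \cite{HS}. For simple
metrics on a disc, Ilmavirta, Liu and Saksala \cite{ILS} have a short proof of
uniqueness based on the Myers--Steenrod theorem.

\subsubsection*{Microseismicity}
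The seismological motivation, discussed in \cite{HS}, is to image the
subsurface using many small earthquakes whose locations and origin times are
unknown. A version with a discrete set of sources on a simple manifold is
studied in \cite{HILS}. For the reduction of wave measurements from unlabeled
point sources to travel times, see \cite{LS} and the recent paper \cite{ISTU}.

\section{Proof of the Main theorem}

If $n=1$, then $M_i$ is an interval $[0,L_i]$, and the values
$D_p(0,L_i)=2p-L_i$, $p\in M_i^{int}$, fill $(-L_i,L_i)$. Hence $L_1=L_2$, and
any bijection of the endpoints extends to an isometry. From now on $n\geq2$. We
omit the index $i$ in statements about a single manifold.

\subsection{Outline of the proof of the Main theorem}\label{Se:outline}

We identify the two boundaries by $\phi$. Matching the points that have the
same travel time difference function gives a homeomorphism $\Psi$ with
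\[
d_2(\Psi(p),w)=d_1(p,w)+h(p)\qquad\text{for all boundary points }w,
\]
where the unknown function $h$ does not depend on $w$. Distance differences are
coordinates, so $\Psi$ and $h$ are smooth in the interior. We then take the
gradient of this identity in $p$. Gradients of distance functions are unit
vectors, so we obtain an ellipsoid centered at the origin that shares an open
piece with a unit sphere centered at $\nabla h(p)$. The two must coincide.
Hence $\nabla h=0$ and $\Psi$ is an isometry.

This last step, Proposition \ref{pr:metric}, is the one we have not found in
the literature. The steps before it are versions of known ones, and we prove
them in full.

\medskip
We regard $M$ as a smooth domain in a closed connected Riemannian
$n$--manifold $N$, obtained by extending $g$ to the double of $M$. Its distance
is $d_N$. For $z\in\p M$, let $\gamma_z$ be the unit speed geodesic of $N$ that
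leaves $z$ at time $0$ along the inward normal. We use the following standard
facts; see \cite{Lee} and \cite[Section III.4]{Sa}.

\begin{itemize}
\item[(A)] \textit{Collar.} For small $\epsilon>0$, the map
$(z,t)\mapsto\gamma_z(t)$ is a diffeomorphism of
$\p M\times(-\epsilon,\epsilon)$ onto a neighborhood of $\p M$ in $N$. In this
range $d_N(\gamma_z(t),\p M)=|t|$, and $\gamma_z(t)\in M$ exactly when
$t\geq0$.

\item[(B)] \textit{First variation.} If $z$ is a closest boundary point to
$p\in M$ and $\ell=d(p,z)$, then $p=\gamma_z(\ell)$ and
$\gamma_z((0,\ell])\subset M^{int}$.

\item[(C)] \textit{Smoothness before the cut point.} Let $\ell>0$, and let
$\sigma$ be a unit speed geodesic of $N$ that is minimizing on $[0,\ell']$ for
some $\ell'>\ell$. For $(x,y)$ near $(\sigma(0),\sigma(\ell))$ there is a
unique $v=v(x,y)\in T_xN$ with $\exp_xv=y$ and $|v|=d_N(x,y)$. It depends
smoothly on $(x,y)$, and the gradient of $d_N(\cdot,y)$ at $x$ is $-v/|v|$.
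\end{itemize}

\subsection{Topology}

All the geometry that we need is in the next lemma, which goes back to
\cite[Lemmas 2.13--2.15]{KKL}; compare \cite[Lemma 3.3]{Iv2}. We write $S_pM$
for the unit sphere of $T_pM$.

\begin{lemma}\label{le:directions}
Let $z$ be a closest boundary point to $p\in M^{int}$. For all sufficiently
small open neighborhoods $U\subset M^{int}$ of $p$ and $W\subset\p M$ of $z$,
the distance $d$ is smooth on $U\times W$, and
\[
\xi:W\to S_pM,\qquad \xi(w)=\nabla d(\cdot,w)\big|_p,
\]
is a diffeomorphism onto an open subset of $S_pM$.
\end{lemma}

\begin{proof}
Let $\ell=d(p,z)$ and $\sigma(t)=\gamma_z(\ell-t)$, so that $\sigma(0)=p$ by
(B). Take $0<\delta<\epsilon$. By (A), the point $\sigma(\ell+\delta)$ lies
outside $M$ at distance $\delta$ from $\p M$. A curve in $N$ from $p$ to this
point needs length at least $\ell$ to reach $\p M$, and at least $\delta$
afterwards. Thus $\sigma$ is minimizing on $[0,\ell+\delta]$, and (C) provides
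the vectors $v(x,y)$ for $(x,y)$ near $(p,z)$.

For $x$ near $p$ and $w\in\p M$ near $z$, the geodesic
$s\mapsto\exp_x(s\,v(x,w))$, $0\leq s\leq1$, is $C^1$--close to
$s\mapsto\sigma(s\ell)$. Therefore it stays in $M$. Indeed, on a fixed final
interval the collar coordinate $t$ decreases strictly to $0$ along it, and the
rest of it is close to a compact subset of $M^{int}$. It follows that
$d(x,w)=d_N(x,w)=|v(x,w)|$. So $d$ is smooth near $(p,z)$ in $M\times\p M$, and
$\xi(w)=-v(p,w)/|v(p,w)|$.

The map $v(p,\cdot)$ is a local inverse of $\exp_p$, and it takes $\sigma$ to a
ray from the origin. Since $\p M$ is transversal to $\sigma$ at $z$, its image
is a hypersurface transversal to that ray. The radial projection of this
hypersurface to $S_pM$ is thus a local diffeomorphism at $v(p,z)$, and the
claim about $\xi$ follows.
\end{proof}

Let $\D:M\to C(\p M\times\p M)$ be the map $\D(p)=D_p$, where the target has
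the supremum norm.

\begin{lemma}\label{le:embedding}
The map $\D$ is a homeomorphism onto its image.
\end{lemma}

\begin{proof}
We have $\|D_p-D_q\|_\infty\leq2d(p,q)$ and $M$ is compact, so it is enough to
prove injectivity. Suppose that $D_p=D_q$ and $p\neq q$. The functions
$d(p,\cdot)$ and $d(q,\cdot)$ differ by a constant on $\p M$, so they have a
common minimum point $z$. By (B), $p=\gamma_z(\ell)$ and $q=\gamma_z(s)$, where
$\ell=d(p,z)$ and $s=d(q,z)$. We may assume that $s<\ell$. Then $p\in M^{int}$
and
\[
d(p,w)-d(q,w)=\ell-s,\qquad w\in\p M.
\]
The function $t\mapsto d(\gamma_z(t),w)$ is $1$--Lipschitz on $[s,\ell]$ and
increases by $\ell-s$, so its slope is identically $1$. With $W$ and $\xi$ from
Lemma \ref{le:directions}, this gives
$\langle\xi(w),\dot\gamma_z(\ell)\rangle=1$, that is,
$\xi(w)=\dot\gamma_z(\ell)$, for every $w\in W$. This is impossible, because
$\xi$ is injective and $\dim W=n-1\geq1$.
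\end{proof}

From here on we assume the hypotheses of Theorem \ref{th:main}. We identify
$\p M_1$ with $\p M_2$ by $\phi$ and call both $\p M$. Definition
\ref{de:agree} then reads $\D_1(M_1^{int})=\D_2(M_2^{int})$. Taking closures
gives $\D_1(M_1)=\D_2(M_2)$, so we can define
\[
\Psi=\D_2^{-1}\circ\D_1:M_1\to M_2.
\]

\begin{proposition}\label{pr:topology}
The map $\Psi$ is a homeomorphism, and there is a continuous function
$h:M_1\to\R$ such that
\begin{equation}\label{eq:key}
d_2(\Psi(p),w)=d_1(p,w)+h(p),\qquad p\in M_1,\ w\in\p M.
\end{equation}
The points $p$ and $\Psi(p)$ have the same closest boundary points. On $\p M$,
the map $\Psi$ is the identity and $h=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:embedding}, $\Psi$ is a homeomorphism. It maps interior onto
interior, and hence boundary onto boundary. The equation $D_{\Psi(p)}=D_p$ says
that the continuous function $d_2(\Psi(p),w)-d_1(p,w)$ is independent of $w$.
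This is \eqref{eq:key}, and the statement about closest points follows. A
boundary point is its own unique closest boundary point, so $\Psi(p)=p$ for
$p\in\p M$. Taking $w=p$ in \eqref{eq:key} then gives $h(p)=0$.
\end{proof}

\subsection{Smooth structure}

The following observation is used here and in the next subsection.

\begin{lemma}\label{le:sphere}
A polynomial on $\R^n$, $n\geq2$, that vanishes on a non-empty open subset of
the unit sphere vanishes on the whole sphere.
\end{lemma}

\begin{proof}
Fix a point of the subset. The great circles through it cover the sphere. On
each of them the polynomial is a trigonometric polynomial that vanishes on an
interval, and so it is zero.
\end{proof}

For $p\in M_1^{int}$ we use the following notation in the next two proofs. Put
$q=\Psi(p)$, and let $z$ be a common closest boundary point of $p$ and $q$.
Lemma \ref{le:directions}, applied in both manifolds with the same small
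neighborhood $W$ of $z$, gives maps
\[
\xi_1:W\to S_pM_1,\qquad \xi_2:W\to S_qM_2
\]
with open images.

\begin{proposition}\label{pr:smooth}
The map $\Psi:M_1^{int}\to M_2^{int}$ is a diffeomorphism, and $h$ is smooth in
$M_1^{int}$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:sphere}, the set $\xi_2(W)$ lies in no affine hyperplane of
$T_qM_2$. So we can choose $w_1,\dots,w_n\in W$ such that the vectors
$\xi_2(w_j)-\xi_2(z)$ form a basis. The maps
\[
H_i(x)=\big(d_i(x,w_j)-d_i(x,z)\big)_{j=1}^n,\qquad i=1,2,
\]
are smooth near $p$ and $q$, respectively. The gradients at $q$ of the
components of $H_2$ are the chosen basis vectors, so $H_2$ is a coordinate map
near $q$. By \eqref{eq:key} we have $H_2\circ\Psi=H_1$. Since $\Psi$ is
continuous, it equals the smooth map $H_2^{-1}\circ H_1$ near $p$. By
\eqref{eq:key} with $w=z$, the function $h$ is also smooth near $p$. Exchanging
the two manifolds shows that $\Psi^{-1}$ is smooth.
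\end{proof}

\subsection{Riemannian structure}

We now differentiate \eqref{eq:key}.

\begin{proposition}\label{pr:metric}
In $M_1^{int}$ we have $\nabla h=0$ and $\Psi^\ast g_2=g_1$.
\end{proposition}

\begin{proof}
Fix $p\in M_1^{int}$ and put $b=\nabla h(p)$. Let $A:T_qM_2\to T_pM_1$ be the
adjoint of the differential of $\Psi$ at $p$. It is invertible by Proposition
\ref{pr:smooth}. The gradient of \eqref{eq:key} at $p$ is
\[
A\,\xi_2(w)=\xi_1(w)+b,\qquad w\in W.
\]
Since $|\xi_1(w)|=1$, the equation
\begin{equation}\label{eq:quadric}
|A\eta-b|^2=1
\end{equation}
holds for all $\eta$ in the open set $\xi_2(W)\subset S_qM_2$. By Lemma
\ref{le:sphere} it holds for all $\eta\in S_qM_2$. Subtracting the equations
for $\eta$ and $-\eta$ gives $\langle A\eta,b\rangle=0$ for all such $\eta$. As
$A$ is onto, $b=0$. Now \eqref{eq:quadric} says that $A$ maps unit vectors to
unit vectors. So $A$ is a linear isometry, and so is its adjoint, the
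differential of $\Psi$ at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It remains to show that $\Psi$ is smooth up to the boundary. The function $h$
is continuous, vanishes on $\p M$, and is locally constant in $M_1^{int}$. By
(B), each interior point is joined to $\p M$ through the interior, so
$h\equiv0$.

Let $\gamma^i_z$ be the normal geodesics of $M_i$, and let $\epsilon$ be such
that (A) holds for both manifolds. For $z\in\p M$ and $0\leq t<\epsilon$, the
point $p=\gamma^1_z(t)$ has $z$ as a closest boundary point, at distance $t$.
By \eqref{eq:key} with $h=0$, the same is true of $\Psi(p)$. Hence (B) gives
\[
\Psi(\gamma^1_z(t))=\gamma^2_z(t),\qquad z\in\p M,\ 0\leq t<\epsilon.
\]
Thus $\Psi$ is the identity in the collar coordinates of (A). Together with
Propositions \ref{pr:topology} and \ref{pr:smooth}, this shows that
$\Psi:M_1\to M_2$ is a diffeomorphism extending $\phi$. The equation
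$\Psi^\ast g_2=g_1$ holds in the interior by Proposition \ref{pr:metric}, and
on the boundary by continuity.
\end{proof}

\end{document}
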